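\documentclass[12pt]{article}

\usepackage{amsmath, amssymb, amsthm, fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\E#1{\left\Vert#1\right\Vert}
\def\Arb{{\rm Arb}}

\begin{document}

\title{Decomposition of Sparse Graphs into Forests: A Short Proof of the
Nine Dragon Tree Theorem with Capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-2pc}
\begin{abstract}
The Nine Dragon Tree Theorem says that a loopless multigraph with fractional
arboricity at most $k+\frac{d}{k+d+1}$ is a union of $k+1$ forests, the last of
which has maximum degree at most $d$.  For $k\le2$ and $d\ge k$, Chen, Kim,
Kostochka, West, and Zhu proved a stronger statement, in which the density
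hypothesis is relaxed and each vertex has its own degree bound.  We give a
short proof of their statement that works for all $k$ and $d$.  It uses only
the Nash-Williams Arboricity Theorem, an extremal choice based on breadth-first
distance, and exchanges of at most three edges.
\end{abstract}

\section{Introduction}

Graphs here are finite and may have parallel edges but no loops, and $k$ and
$d$ are positive integers.  To {\it decompose} a graph is to partition its edge
set; we regard the parts as spanning subgraphs.  For $A\subseteq V(G)$, let
$\E A$ be the number of edges with both ends in $A$.  Nash-Williams~\cite{NW}
proved that $G$ decomposes into $t$ forests if and only if $\E A\le t(|A|-1)$
for every nonempty vertex set $A$.  This is the only outside result that our
proof uses.

The {\it fractional arboricity} $\Arb(G)$ is the largest value of
$\E A/(|A|-1)$ over sets with $|A|\ge2$.  If it lies just above $k$, then the
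last of the $k+1$ forests ought to be small.  Montassier, Ossona de Mendez,
Raspaud, and Zhu made this precise in the {\it Nine Dragon Tree (NDT)
Conjecture}.

\begin{conjecture}[\cite{MORZ}]\label{ndt}
Every graph $G$ with $\Arb(G)\le k+\frac d{k+d+1}$ has a decomposition into $k$
forests and one further forest of maximum degree at most $d$.
\end{conjecture}

They settled the cases $(k,d)=(1,1)$ and $(k,d)=(1,2)$.  Kim, Kostochka, Wu,
West, and Zhu~\cite{KKWWZ} added $d=k+1$, as well as $k=1$ with $d\le6$.
Yang~\cite{Yang} handled $d=1$, and Chen, Kim, Kostochka, West, and
Zhu~\cite{CKKWZ} handled the remaining cases with $k\le2$.  Jiang and
Yang~\cite{JY} then proved the whole conjecture.

The main theorem of~\cite{CKKWZ} asks for less sparseness than
Conjecture~\ref{ndt} and lets the degree bound vary from vertex to vertex.  Its
statement needs two definitions from that paper.

\begin{definition}\label{capacity}
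Let $g$ assign a nonnegative integer to each vertex of $G$.  A
{\it $(k,g)$-decomposition} is a decomposition of $G$ into forests
$D,F_1,\ldots,F_k$ with $d_D(v)\le g(v)$ for every vertex $v$.

A {\it capacity function} is a map $f\colon V(G)\to\{0,\ldots,d\}$.  Writing
$V_0$ for the set of vertices with $f(v)=0$, the {\it potential} of a vertex
set $A$ is
\[
\rho(A)=(k+1)\sum_{v\in A}(k+f(v))-(k+1+d)\E A+d\E{A\cap V_0}.
\]
We call $f$ {\it feasible} if every nonempty vertex set has potential at least
$k^2$.  The graph $G$ is {\it $(k,d)$-sparse} if the constant function $d$ is
feasible.
\end{definition}

\begin{definition}\label{overfull}
An {\it overfull set} is a nonempty vertex set $A$ that induces more than
$(k+1)(|A|-1)$ edges.
\end{definition}

An overfull set rules out any decomposition into $k+1$ forests.  Chen et al.\
proposed that a $(k,d)$-sparse graph has no other obstruction.

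\begin{conjecture}[\cite{CKKWZ}]\label{ondt}
The conclusion of Conjecture~\ref{ndt} holds for all $(k,d)$-sparse graphs
without overfull sets.
\end{conjecture}

Mies and Moore~\cite{MM24} proved Conjecture~\ref{ondt}.  The following theorem
contains both conjectures.  Its restriction to $k\le2$ and $d\ge k$ is the main
theorem of~\cite{CKKWZ}, which is proved there by more than a dozen reduction
lemmas and a discharging argument.

\begin{theorem}\label{main}
For all positive integers $k$ and $d$, a graph with no overfull set has a
$(k,f)$-decomposition for every feasible capacity function $f$.
\end{theorem}

\begin{remark}
The contribution of this paper is the proof.  The constant case of
Theorem~\ref{main} is the theorem of~\cite{MM24}, and it is observed
in~\cite{CKKWZ} that capacities can be simulated within the constant case.  We
treat capacities directly, including the term $d\E{A\cap V_0}$.  The threshold
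$k^2$ cannot be lowered: two vertices of capacity $0$ joined by $k+1$ edges
have potential $k^2-1$ and admit no $(k,f)$-decomposition.
\end{remark}

The closest earlier argument is that of Jiang and Yang~\cite{JY}, which builds
on~\cite{FLSY,Yang}; see~\cite{MM23} for an account of the method.  To our
knowledge, all earlier proofs of Conjectures~\ref{ndt} and~\ref{ondt} for
general $k$ and $d$ follow it.  It has four stages.
\begin{enumerate}\itemsep0pt
\item[(i)] A minimal counterexample is shown to decompose into $k$ spanning
trees and a forest $D$.
\item[(ii)] The components of $D$ that can be reached from an overloaded vertex
are listed in a ``legal order'', chosen to be lexicographically minimal.
\item[(iii)] An augmentation lemma improves the order by redistributing and
reorienting edges along a ``special path'', which may pass through many trees.
\item[(iv)] Further exchanges bound the number of small components that are
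entered from any one component.
\end{enumerate}
From this method we take the digraph in Definition~\ref{digraph} and its
reachable set (the ``exploration subgraph''), the use of a lexicographic
minimum, and the choice of one arc entering each component.  The exchanges in
Lemma~\ref{indep} are simple instances of those in (iii) and~(iv).

What is different is the quantity minimized.  We do not order the components,
and we do not require the first $k$ forests to be spanning trees.  Instead we
minimize the number of arcs, from all the forests together, that leave each
successive ball around the overloaded vertex.  Stages (i) and (iii) then
collapse into Lemma~\ref{span}, whose proof moves a single edge.  Stage (iv)
becomes the statement that $k+1$ explicit sets are independent in $D$
(Lemma~\ref{indep}).  Each set gives one inequality, and their sum violates
feasibility by the required margin of $1$.

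Two more general ideas are also borrowed.  Kaiser~\cite{Kaiser} used an
extremal choice to replace an augmenting sequence by one exchange in his proof
of the tree-packing theorem.  The fact that reversing an arc of a shortest path
creates no shortcut is familiar from Edmonds and Karp~\cite{EK}.

\section{General Exchange Lemmas}\label{sec:general}

Let $G$ be a graph with no overfull set, let $f$ be a capacity function, and
suppose that $G$ has no $(k,f)$-decomposition.  We will find a nonempty vertex
set with potential less than $k^2$.

By the theorem of Nash-Williams, $G$ has a $(k,g)$-decomposition when $g$ is
large enough.  Among such functions with $g\ge f$, fix one with least sum; its
values may exceed $d$.  Call the $(k,g)$-decompositions {\it admissible}.
Since $g\ne f$, we can fix a vertex $r$ with $g(r)>f(r)$.  As $g(r)$ cannot be
lowered,
\begin{equation}\label{root}
d_D(r)=g(r)>f(r)\quad\text{in every admissible decomposition.}
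\end{equation}

An {\it arc} is an edge of $G$ together with a direction.  Parallel edges give
distinct arcs, and an arc does not record which forest contains its edge.  An
arc {\it leaves} a set if its tail is in the set and its head is not.

\begin{definition}\label{digraph}
Let $P=(D,F_1,\ldots,F_k)$ be admissible, and let $T_i$ be the component of
$F_i$ containing $r$, rooted at $r$.  The digraph $H$ on $V(G)$ consists of the
edges of $D$, taken in both directions, and the edges of $T_1,\ldots,T_k$,
directed from child to parent.

Let $R$ be the set of vertices reachable from $r$ in $H$.  The {\it level} of a
vertex of $R$ is its distance from $r$ in $H$.  Let $R_j$ be the set of
vertices of level at most $j$, and let $a_j$ be the number of arcs of $H$
leaving $R_j$.  We call $P$ {\it optimal} if $(a_0,a_1,\ldots)$ is
lexicographically least among all admissible decompositions.
\end{definition}

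When we compare $P$ with another admissible decomposition $P'$, primed symbols
refer to $P'$, and an arc of $H'$ is {\it new} if it is not an arc of $H$.
Note that deleting edges from a forest never creates a new arc.

\begin{lemma}\label{compare}
Let $P$ be optimal and $P'$ admissible.  If no new arc leaves any of
$R_0,\ldots,R_j$, then $R'_j=R_j$, and the same arcs leave this set in $H$ and
in $H'$.  In particular, if this hypothesis holds for every $j$, then $P'$ is
optimal and $R'=R$.
\end{lemma}
\begin{proof}
We use induction on $j$.  We have $R'_0=R_0=\{r\}$.  For $j>0$, the set $R_j$
consists of $R_{j-1}$ and the heads of the arcs leaving it, so the induction
hypothesis gives $R'_j=R_j$.  It also gives $a'_h=a_h$ for $h<j$, and hence
$a'_j\ge a_j$ by optimality.  Every arc of $H'$ leaving $R_j$ is an arc of $H$,
so the two sets of leaving arcs are equal.
\end{proof}

\begin{lemma}\label{span}
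In every optimal decomposition, $R\subseteq V(T_i)$ for $1\le i\le k$.
\end{lemma}
\begin{proof}
Otherwise, there is an index $j$ such that $T_i$ contains $R_j$ but not
$R_{j+1}$.  Thus $H$ has an arc from some $u\in R_j$ to some $v\notin V(T_i)$.
Its edge $e$ joins two components of $F_i$.  Move $e$ from its present forest
into $F_i$; the resulting decomposition $P'$ is admissible.

The tree $T_i$ gains $e$ and the component of $F_i$ containing $v$.  Every new
arc has its tail in that component, and hence outside $R_j$.  So no new arc
leaves any of $R_0,\ldots,R_j$.  However, $e$ is now directed only from $v$ to
$u$, so an arc leaving $R_j$ has been lost.  This contradicts
Lemma~\ref{compare}.
\end{proof}

\section{Final Exchanges}\label{sec:final}

From now on, fix an optimal decomposition $P$.  No arc of $H$ leaves $R$, so
every component of $D$ that meets $R$ lies inside $R$.  Let $c+1$ be the number
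of these components.  In each of them choose a vertex of least level as its
{\it root}; one of the roots is $r$.

For each root $v\ne r$, choose an arc of $H$ that enters $v$ from the preceding
level, and call it the {\it entry arc} of $v$.  Its tail lies outside the
component of $D$ containing $v$.  Hence it belongs to some $T_i$, where $v$ is
the parent of its tail.  Moreover,
\begin{equation}\label{forest}
\text{$D$ together with the edges of all the entry arcs is a forest.}
\end{equation}
Indeed, add these edges in nondecreasing order of the levels of their heads.
Each one then attaches a component of $D$ that no earlier one has touched.

\begin{definition}\label{sets}
A root $v$ is {\it open} if $d_D(v)<f(v)$.  Let $S_0$ be the set of roots that
are not open; by~\eqref{root}, it contains $r$.  For $1\le i\le k$, let $S_i$
consist of $r$ and the tails of those entry arcs that lie in $T_i$ and enter
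open roots.
\end{definition}

A vertex has at most one parent in $T_i$, so distinct entry arcs in $T_i$ have
distinct tails, and none has tail $r$.  Thus each of the $c$ roots other than
$r$ contributes its own element to exactly one of the sets $S_i-\{r\}$, and
\begin{equation}\label{total}
\sum_{i=0}^k(|S_i|-1)=c.
\end{equation}

\begin{lemma}\label{indep}
For $0\le i\le k$, the set $S_i$ is independent in $D$, and $d_D(x)\ge f(x)$
for all $x\in S_i$.
\end{lemma}
\begin{proof}
For $i=0$ this holds by definition, so let $i\ge1$.  For $x\in S_i-\{r\}$, let
$e_x$ be the edge joining $x$ to its parent $p(x)$ in $T_i$.  The vertex $p(x)$
is an open root outside the component of $D$ containing $x$.  Since a root has
only one entry arc, $p$ is injective.  If the lemma fails, then one of the
following cases occurs, and we form $P'$ as indicated.
\begin{enumerate}\itemsep0pt
\item[(a)] An edge $e$ of $D$ joins some $x\in S_i-\{r\}$ to $r$.\\
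Move $e_x$ to $D$ and $e$ to $F_i$.
\item[(b)] An edge $e$ of $D$ joins two vertices $x,y\in S_i-\{r\}$.\\
Move $e_x$ and $e_y$ to $D$ and $e$ to $F_i$.
\item[(c)] Some $x\in S_i-\{r\}$ has $d_D(x)<f(x)$.\\
Move $e_x$ to $D$.
\end{enumerate}

In each case $P'$ is admissible.  First, $D'$ is a forest by~\eqref{forest}.
Next, deleting $e_x$ from $T_i$ separates $x$ from $r$, and in (b) deleting
$e_x$ and $e_y$ puts $r,x,y$ in three different components.  Hence $F'_i$ is a
forest.  Finally, the degree in $D$ rises only at $p(x)$, at $p(y)$ in (b), and
at $x$ in (c).  At each such vertex it rises by $1$ from a value below the
capacity.

In (a) the degree of $r$ in $D$ drops, contradicting~\eqref{root}.  In (b) and
(c), the tree $T'_i$ is a subtree of $T_i$ that misses $x$.  The only new arcs
are therefore the reversals of the entry arcs moved to $D$.  These go down a
level, so they leave no $R_j$.  By Lemma~\ref{compare}, $P'$ is optimal and
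$R'=R$.  Now $x\in R'-V(T'_i)$, contradicting Lemma~\ref{span}.
\end{proof}

\section{The Count for All $k$ and $d$}\label{sec:count}

It remains to compute the potential of $R$.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $m$ be the number of edges of $D$ inside $R$, and put
\[
w=\sum_{v\in R}(d-f(v)),\qquad z=\E{R\cap V_0}.
\]
By Lemma~\ref{span}, every vertex of $R-\{r\}$ has a parent in each $T_i$, and
that parent is in $R$.  Thus $F_1,\ldots,F_k$ each induce a spanning tree on
$R$, so $\E R=k(|R|-1)+m$.  Also $|R|=m+c+1$, since $D$ induces a forest with
$c+1$ components on $R$.  Substituting these two equations gives
\begin{align}
\rho(R)&=(k+1)(k+d)|R|-(k+1)w-(k+1+d)\E R+dz\notag\\
&=d|R|+k(k+1+d)-(k+1+d)m-(k+1)w+dz\notag\\
&=(k+1)(k+d)+d(c+z)-(k+1)(m+w).\label{rho}
\end{align}

Write $F_0=D$, with its components in $R$ rooted as in Section~\ref{sec:final}.
For $0\le i\le k$, let $Z_i$ be the set of vertices of $R\cap V_0$ that have a
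parent in $F_i$ belonging to $V_0$.  Every edge inside $R$ joins a child to its
parent in exactly one forest, so $\sum_{i=0}^k|Z_i|=z$.  A vertex of $S_i$
either has no parent in $F_i$ or has an open root as its parent, and open roots
have positive capacity.  Hence $S_i$ and $Z_i$ are disjoint, which yields
\[
w\ \ge\ \sum_{v\in S_i}(d-f(v))+d|Z_i|.
\]
By Lemma~\ref{indep} and~\eqref{root}, since $r\in S_i$,
\[
m\ \ge\ \sum_{v\in S_i}d_D(v)\ \ge\ 1+\sum_{v\in S_i}f(v).
\]
Adding the two inequalities, we obtain $m+w\ge1+d(|S_i|+|Z_i|)$.  Summing over
$0\le i\le k$ and using~\eqref{total} gives
\[
(k+1)(m+w)\ \ge\ (k+1)(d+1)+d(c+z).
\]
By~\eqref{rho}, it follows that
$\rho(R)\le(k+1)(k+d)-(k+1)(d+1)=k^2-1$.  Since $r\in R$, the function $f$ is
not feasible.
\end{proof}

\begin{corollary}[Jiang and Yang~\cite{JY}; Mies and Moore~\cite{MM24}]
Conjectures~\ref{ndt} and~\ref{ondt} hold for all $k$ and $d$.
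\end{corollary}
\begin{proof}
Conjecture~\ref{ondt} is Theorem~\ref{main} with $f$ identically $d$.  For
Conjecture~\ref{ndt}, note that
$k+\frac d{k+d+1}=\frac{(k+1)(k+d)}{k+d+1}<k+1$.  Its hypothesis therefore
excludes overfull sets and, with $f$ identically $d$, gives
$\rho(A)\ge(k+1)(k+d)>k^2$ for every nonempty $A$.
\end{proof}

\end{document}
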